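\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\mbp}{\mathrm{MBP}}
\newcommand{\mgl}{\mathrm{MGL}}
\newcommand{\hz}{\mathrm{H}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Laz}{\mathbb{L}}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tX}{\widetilde{\mathcal{X}}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\km}{\underline{\mathrm{k}}^M_*}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
\newcommand{\vs}{\text{-}\mathrm{vec}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\CH}{\mathrm{CH}}
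\DeclareMathOperator{\cof}{cofib}
\DeclareMathOperator{\coker}{coker}

\title{\textsc{Rost periodicity and the motivic $t$-structure on isotropic Tate motives}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tanania's theorem that compact cellular modules over the isotropic Brown-Peterson spectrum of a smooth isotropic variety carry a $t$-structure with Tannakian heart. The required Beilinson-Soul\'e vanishing comes from describing one homotopy module, attached to a norm quadric, in two ways. The Rost motive shows that it is indecomposable, while the Hopkins-Morel equivalence splits it into a direct sum. No computation of the isotropic cohomology of a point is needed.
\end{abstract}

\section{Introduction}

Isotropic localization, due to Vishik \cite{V}, kills the varieties that have no closed point of odd degree. Over a flexible field, Tanania studied its effect on the motivic Brown-Peterson spectrum at the prime 2 \cite{T}. In \cite{T1} he used the resulting spectrum $\mbp^{iso}_k$ to attach a Tannakian category over $\F$, and hence a fundamental group, to every smooth isotropic variety.

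By a formal argument of Levine \cite{L}, this construction comes down to a vanishing statement for isotropic $\mbp$-cohomology. The proof of that statement in \cite[Propositions 5.8 and 5.10]{T1}, the only one we know of, rests on two substantial computations. The first is Vishik's determination of the isotropic motivic cohomology of a point by means of Milnor operations \cite[Theorem 3.7]{V}, which has to be repeated over every finitely generated extension of the base. The second is a splitting of the isotropic Eilenberg-MacLane spectrum \cite[proof of Lemma 9.1]{T}. It depends on the isotropic Adams spectral sequence, the homotopy groups of $\mbp^{iso}_k$ and the classification of its cellular modules \cite[Sections 5--7]{T}. In this note both computations are replaced by two short lemmas about a single quadric.\\

\textbf{Main results.} Fix a flexible field $k$ of characteristic not 2. We reprove \cite[Theorem 7.1]{T1} in full.

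\begin{thm}[Theorem \ref{main}]
Let $X$ be a smooth isotropic $k$-variety. Then $\mbp^{iso}_X\Mod^{\omega}_{cell}$ carries a non-degenerate $t$-structure. Its heart is neutral Tannakian over $\F$, and $\bigoplus_n\gr^W_n$ is a fiber functor.
\end{thm}

The central step involves neither flexible fields nor isotropic categories. Write $\tX_Q$ for the reduced \v{C}ech spectrum of $Q$, and $\upi_s$ for homotopy modules.

\begin{thm}[Theorem \ref{gap}]
Let $Q$ be a norm quadric of dimension $2^n-1\geq 1$ over a perfect field of characteristic not 2. Then $\upi_s(\tX_Q\wedge\mbp)=0$ for $0<s\leq 2^n$.
\end{thm}

The proof looks at $\upi_{2^n}(\tX_Q\wedge\hz)$, where $\hz$ represents motivic cohomology mod 2. Up to twist, the Rost motive identifies it with $\upi_0(\tX_Q\wedge\hz)$, which has no endomorphisms other than $0$ and $1$. On the other hand, $v_0,\dots,v_n$ vanish on $\tX_Q\wedge\mbp$, so the same module is a direct sum of twists of $\upi_s(\tX_Q\wedge\mbp)$ for $0\leq s\leq 2^n$. The summand with $s=0$ leaves no room for the others. Over a flexible field we can then let $n$ tend to infinity.

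The argument uses three general theorems, recalled in Theorem \ref{inputs}: the Beilinson-Lichtenbaum comparison, the Rost motive, and the Hopkins-Morel-Hoyois equivalence. The first two already underlie Vishik's computation, and the third takes the place of the isotropic Adams spectral sequence. Given these, we need no cohomology operations, and we compute no cohomology ring. In particular we neither use nor recover the identification of $\upi_0(\mbp^{iso}_k)$ with isotropic Milnor K-theory in \cite{T1}.

Several ideas are borrowed. The periodicity in Lemma \ref{per} is implicit in the calculation of \cite[Section 3]{V}. We prove it directly with the Tate diagram of Greenlees and May \cite{GM}; see \cite{HK1} for motivic Tate spectra attached to quadrics. Using subquadrics to kill the $v_i$ goes back to Voevodsky's work on the Milnor conjecture, cf.\ \cite[Section 3]{Vo}, and Lemma \ref{split} is an analogue, for one quadric, of Tanania's splitting. The comparison of the two lemmas is modelled on the equivalence $\Phi^{C_2}\mathrm{BP}\mathbb{R}\simeq\mathrm{H}\F$ of Real-oriented homotopy theory \cite{HK}. Theorem \ref{tann} is Levine's and Lemma \ref{cofinal} is Vishik's. We include their proofs because \cite{L} has rational coefficients and \cite{V} assumes characteristic zero.\\

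\textbf{Outline.} Section 2 sets up the notation, and Section 3 contains the formal part of the argument. Section 4 proves the vanishing for one norm quadric. Section 5 passes to the isotropic colimit, and Section 6 deduces the main theorem.

\section{Notation}

\begin{tabular}{c|l}
$k$ & flexible field $k_0(t_1,t_2,\dots)$ of characteristic not 2\\
$\SH$, $\DM$ & motivic spectra, Voevodsky motives\\
$[-,-]$, $\uHom$ & homotopy classes of maps, internal hom\\
$Y_+$ & suspension spectrum of a smooth (simplicial) scheme $Y$\\
$\hz$ & spectrum of motivic cohomology with $\Z/2$-coefficients\\
$\mgl$, $\Laz$ & algebraic cobordism and Lazard ring, both localized at 2\\
$\mbp$ & Brown-Peterson summand of $\mgl$\\
$\km$ & homotopy module of Milnor K-theory mod 2\\
$\F\vs$ & finite-dimensional $\F$-vector spaces
\end{tabular}\\

Varieties are connected. A scheme of finite type over a field is \emph{isotropic} if it has a closed point of odd degree, and \emph{anisotropic} otherwise. By Springer's theorem, a quadric is isotropic exactly when it has a rational point.

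For a smooth scheme $Y$ with \v{C}ech nerve $\check{C}(Y)$, put $\X_Y=\check{C}(Y)_+$ and $\tX_Y=\cof(\X_Y\to\un)$. The stalk of $\check{C}(Y)$ at a Henselian local ring is contractible if $Y$ has a point over the residue field, and is empty otherwise. Hence, if a smooth scheme $Q$ has a point over every residue field of $Y$, then
\begin{equation}\label{cech}
Y_+\wedge\tX_Q\simeq 0\qquad\text{and}\qquad\tX_Q\xrightarrow{\ \simeq\ }\tX_{Q\sqcup Y}.
\end{equation}

The isotropic sphere $\un^{iso}_k$ is $\tX_{\mathbf{Y}}$, where $\mathbf{Y}$ is the disjoint union of all smooth anisotropic $k$-varieties. We set $\mbp^{iso}_k=\un^{iso}_k\wedge\mbp$ and $\mbp^{p,q}_{iso}(X)=[X_+,\Sigma^{p,q}\mbp^{iso}_k]$. The spectrum $\mbp^{iso}_k$ is an $E_\infty$-ring (\cite[Proposition 7.1]{T}, or Remark \ref{ring} below), and so is its pullback $\mbp^{iso}_X$ to $X$. The category $\mbp^{iso}_X\Mod^{\omega}_{cell}$ consists of the compact objects in the localizing subcategory of modules generated by all $\Sigma^{p,q}\mbp^{iso}_X$.

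\section{Categories of Tate type}

The following is the version over $\F$ of \cite[Theorem 1.4]{L}. The proof consists of sorting cells.

\begin{thm}\label{tann}
Let $\cat$ be a symmetric monoidal stable $\infty$-category, generated as a thick subcategory by the tensor powers $\un(q)$, $q\in\Z$, of an invertible object. Suppose that $[\un,\un]=\F$ and that
\begin{equation}\label{bs}
[\un,\Sigma^p\un(q)]=0\quad\text{unless }p=q=0\text{ or }p,q>0.
\end{equation}
Then the extension closure of the objects $\un(q)$ is the heart of a bounded, hence non-degenerate, $t$-structure on $\cat$. This heart is neutral Tannakian, with fiber functor the sum $\bigoplus_n\gr^W_n$ of the graded pieces of the weight filtration.
\end{thm}
\begin{proof}
Call $\Sigma^i\un(a)$ a cell of dimension $i$ and weight $-a$. The objects admitting a filtration $0=M_0\to\dots\to M_r=M$ whose cofibers $C_1,\dots,C_r$ are cells form a stable subcategory $\cat'$. Choose such a filtration with $r$ minimal. No attaching map $C_{j+1}\to\Sigma C_j$ is an equivalence, since otherwise both cells could be dropped. So, by (\ref{bs}), if this map is non-zero then $C_{j+1}$ has larger weight than $C_j$ and no larger dimension. If it is zero, the two cells can be exchanged. We may therefore sort the cells by non-increasing dimension or, alternatively, by non-decreasing weight.

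There are no non-zero maps from a cell to one of smaller dimension. Hence the objects built from cells of dimension $\geq 0$, respectively $\leq 0$, define a bounded $t$-structure on $\cat'$, with truncations given by the first ordering. Its heart consists of the objects built from cells of dimension 0. A triangulated category with a bounded $t$-structure is idempotent complete \cite{LC}, so $\cat'=\cat$. Cells of dimension 0 are invertible and are closed under tensor products and duals. The heart is thus a rigid abelian tensor category with $\mathrm{End}(\un)=\F$.

There are also no non-zero maps from a cell to one of larger weight. The second ordering then provides an exact right adjoint $W^{\leq n}$ to the inclusion of the objects built from cells of weight $\leq n$. Put $\gr^W_n=\cof(W^{\leq n-1}\to W^{\leq n})$. This takes values in the stable subcategory generated by $\un(-n)$, whose homotopy category is that of finite-dimensional graded $\F$-vector spaces by (\ref{bs}). The exact functor $\omega=\bigoplus_n\gr^W_n$ sends each $\un(a)$ to $\F$ in degree 0. So it is $t$-exact, and it sends an object built from $r$ cells of dimension 0 to a space of dimension $r$. On the heart, $\omega$ is therefore exact and faithful.

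Finally, $W^{\leq a}M\otimes W^{\leq b}N\to M\otimes N$ factors uniquely through $W^{\leq a+b}(M\otimes N)$. Applying $\gr^W_{a+b}$ gives natural maps
$$\bigoplus_{a+b=n}\gr^W_aM\otimes\gr^W_bN\longrightarrow\gr^W_n(M\otimes N),$$
which are unital, associative and symmetric by uniqueness. They are equivalences on cells, hence on all objects. No signs arise, as $\un(a)$ has only the identity automorphism. Thus $\omega$ is a fiber functor.
\end{proof}

\begin{rem}
Since $\omega$ is $t$-exact and faithful on the heart, it detects both halves of this bounded $t$-structure. So the $t$-structure is the one defined through the functors $\gr^W_n$ in \cite{L,T1}.
\end{rem}

\section{Norm quadrics and the Brown-Peterson spectrum}

In this section the base is any perfect field $K$ of characteristic not 2.

We use Morel's homotopy $t$-structure \cite[Section 5.2]{M}, whose heart is the category of homotopy modules. Here $\upi_s(A)_q$ is the Nisnevich sheaf associated with $U\mapsto A^{q-s,q}(U)$. With the twist $R\{b\}_q=R_{q+b}$ we have
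$$\upi_s(\Sigma^{a,b}A)=\upi_{s-a+b}(A)\{b\}.$$
Connective spectra are closed under colimits and smash products, and they include $\mgl$ and all $U_+$ \cite[Sections 2.1 and 3]{Ho}. The unit $\upi_0(\un)\to\upi_0(\hz)=\km$ is an epimorphism, because the Milnor K-theory of a field is generated by units.

\begin{dfn}
Let $n\geq 1$ and $a_0,\dots,a_n\in K^{\times}$. The \emph{norm quadric} of the Pfister form $\langle\!\langle a_0,\dots,a_n\rangle\!\rangle$ is the projective quadric of its subform $\langle\!\langle a_1,\dots,a_n\rangle\!\rangle\perp\langle -a_0\rangle$.
\end{dfn}

Fix a norm quadric $Q$, let $d=2^n-1$ be its dimension, and write $\X=\X_Q$ and $\tX=\tX_Q$. We rely on the following known results.

\begin{thm}\label{inputs}
\leavevmode
\begin{enumerate}
\item {\normalfont(Voevodsky \cite[Theorem 6.1 and Corollary 6.9]{Vo}.)} For every pointed smooth simplicial scheme, the map $\widetilde{H}^{p,q}(-,\Z/2)\to\widetilde{H}^p_{\acute{e}t}(-,\mu_2^{\otimes q})$ is injective for $p\leq q+1$.
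\item {\normalfont(Rost, Voevodsky \cite[Theorems 4.3 and 4.4]{Vo}.)} There is a direct summand $N$ of the motive $M(Q)$ and a cofiber sequence $M(\X)(d)[2d]\to N\to M(\X)$ in $\DM(K)$.
\item {\normalfont(Hopkins-Morel, Hoyois \cite[Remark 6.20, Theorem 7.12 and Proposition 8.2]{Ho}; see also \cite[Lemma 3.9]{BH}.)} The map $\Laz\to\mgl_{2*,*}(K)$ is an isomorphism, $\mbp$ is an $\mgl$-module, and $\mbp/(v_0,v_1,\dots)\simeq\hz$, where $v_0=2$ and $v_i\in\Laz_{2^i-1}$ are the usual generators.
\end{enumerate}
\end{thm}

Put $R=\upi_0(\tX\wedge\hz)$. The spectrum $\X$ is connective and the cofiber of $Q_+\to\X$ is 1-connective, so $R$ is the cokernel of $\upi_0(Q_+\wedge\hz)\to\km$. In particular,
\begin{equation}\label{R}
R_q=0\ \text{ for }q<0,\qquad R_0(F)=\coker\big(\deg:\CH_0(Q_F)\to\F\big)
\end{equation}
for every finitely generated field extension $F/K$. We now describe $\upi_{2^n}(\tX\wedge\hz)$ in two ways.

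\begin{lem}\label{per}
There is an isomorphism $\upi_{2^n}(\tX\wedge\hz)\cong R\{d\}$.
\end{lem}
\begin{proof}
Since $Q$ is smooth and projective, $Q_+$ has a dual $Q_+^{\vee}$, which is a retract of $Q_+^{\vee}\wedge Q_+\wedge Q_+^{\vee}$. Hence $Q_+^{\vee}\wedge\tX\simeq 0$ by (\ref{cech}).

Let $A=\uHom(\tX,\hz)$ and $B=\uHom(\X,\hz)$. We have $Q_+\wedge A\simeq\uHom(Q_+^{\vee}\wedge\tX,\hz)\simeq 0$. So $\X\wedge A\simeq 0$, that is, $A\simeq\tX\wedge A$. Smashing $A\to\hz\to B$ with $\tX$ then gives a cofiber sequence
$$A\longrightarrow\tX\wedge\hz\longrightarrow\tX\wedge B.$$
For smooth $U$, the projection $\check{C}(Q)\times U\to U$ is an \'etale-local equivalence. By Theorem \ref{inputs}(1), applied to its cone, $A^{p,q}(U)=0$ for $p\leq q+1$. Thus $\upi_s(A)=0$ for $s\geq -1$, and
$$\upi_s(\tX\wedge\hz)\cong\upi_s(\tX\wedge B)\quad\text{for }s\geq 0.$$

Now apply $\uHom(-,\Z/2)$ to the sequence of Theorem \ref{inputs}(2) and pass to underlying spectra. We obtain a cofiber sequence $B\to D\to\Sigma^{-2d,-d}B$ in which $D$ is a summand of $Q_+^{\vee}\wedge\hz$. Since $\tX\wedge D\simeq 0$, it follows that $\tX\wedge B\simeq\Sigma^{2d+1,d}\,\tX\wedge B$. Taking $\upi_{d+1}$ proves the lemma.
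\end{proof}

For $m\geq 0$ with binary expansion $m=\sum_{i\in I}2^i$, put $w_m=\sum_{i\in I}(2^i-1)$. Note that $w_0=0$ and $w_{2^n}=d$.

\begin{lem}\label{split}
For $0\leq t\leq 2^n$ there is an isomorphism
$$\upi_t(\tX\wedge\hz)\cong\bigoplus_{s=0}^{t}\upi_s(\tX\wedge\mbp)\{w_{t-s}\}.$$
For $t=0$ it is induced by $\mbp\to\hz$.
\end{lem}
\begin{proof}
For $0\leq i\leq n$, choose a smooth subquadric $P_i\subseteq Q$ of dimension $e=2^i-1$. The cobordism classes $[P_0],\dots,[P_n]$ generate the ideal $(v_0,\dots,v_n)$ of $\Laz$. To see this, recall that $(v_0,v_1,\dots)$ is the ideal of classes with even Chern numbers \cite{La}, and that for $i\geq 1$ the Milnor number $s_e$ is even on $\Laz_e$ and vanishes on decomposables. We have $[P_0]=2$. For $i\geq 1$, the Chern classes of $P_i$ are polynomials in the hyperplane class, so its Chern numbers are even. Moreover $s_e(P_i)=2(e+2-2^e)\equiv 2\pmod 4$. Hence $[P_i]$ is a unit multiple of $v_i$ modulo $(v_0,\dots,v_{i-1})$.

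Multiplication by $[P_i]$ on $\mgl$ factors, as a map of modules, through $P_{i+}\wedge\mgl$, and $\tX\wedge P_{i+}\simeq 0$ by (\ref{cech}). So $v_0,\dots,v_n$ are null as endomorphisms of the $\mgl$-module $\tX\wedge\mgl$. Tensoring over $\mgl$ with any module $G$ gives
$$\tX\wedge G/v_i\simeq(\tX\wedge G)\vee\Sigma^{2e+1,e}(\tX\wedge G)\qquad(i\leq n,\ e=2^i-1).$$
By iteration,
$$\tX\wedge\mbp/(v_0,\dots,v_n)\simeq\bigvee_{0\leq m<2^{n+1}}\Sigma^{m+w_m,\,w_m}\,\tX\wedge\mbp.$$

If $G$ is connective, the cofiber of $G\to G/v_i$ is $2^i$-connective. By Theorem \ref{inputs}(3), the map from the left-hand side to $\tX\wedge\hz$ therefore has $2^{n+1}$-connective cofiber. So it is an isomorphism on $\upi_t$ for $t\leq 2^{n+1}-2$, and in particular for $t\leq 2^n$. As $\tX\wedge\mbp$ is connective, only the summands with $m\leq t$ contribute to $\upi_t$.
\end{proof}

\begin{thm}\label{gap}
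The spectrum $\tX\wedge\mbp$ is connective, $\upi_0(\tX\wedge\mbp)\cong R$, and $\upi_s(\tX\wedge\mbp)=0$ for $0<s\leq 2^n$.
\end{thm}
\begin{proof}
Connectivity is clear, and the second claim is Lemma \ref{split} with $t=0$. Lemmas \ref{per} and \ref{split}, with $t=2^n$, now give
$$R\{d\}\cong R\{d\}\oplus S,\qquad S=\bigoplus_{s=1}^{2^n}\upi_s(\tX\wedge\mbp)\{w_{2^n-s}\}.$$
Since $R$ is a quotient of $\upi_0(\un)$, the group $\mathrm{End}(R)$ embeds in $\mathrm{Hom}(\upi_0(\un),R)=R_0(K)$, which has at most two elements by (\ref{R}). So the projector of $R\{d\}$ onto $S$ is $0$ or $1$. If it is $0$, then $S=0$. If it is $1$, then $R=0$, and again $S=0$.
\end{proof}

\section{Vanishing of isotropic $\mbp$-cohomology}

We return to the flexible field $k$. Flexibility enters only through the next lemma, which follows \cite[Section 3]{V} and \cite{CL}. We use the Lang-Nishimura lemma: a proper scheme with a point over the function field of a smooth variety has a point over each residue field of that variety.

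\begin{lem}\label{cofinal}
Let $Y$ be a smooth anisotropic $k$-scheme of finite type. There are anisotropic norm quadrics over $k$, of arbitrarily large dimension, that have a point over every residue field of $Y$.
\end{lem}
\begin{proof}
For each component $Y_j$ of $Y$, Gabber's theorem \cite[Theorem 2.1]{IT} gives a regular projective $k$-variety $Z_j$ such that $k(Z_j)$ is a finite extension of $k(Y_j)$ of odd degree. A dense open subset of $Z_j$ maps to $Y_j$, and by regularity every zero-cycle on $Z_j$ can be moved into it. So $Z=\bigsqcup_jZ_j$ is anisotropic.

Using a Veronese embedding, write $Z\subset\mathbb{P}^m$ as the common zero locus of quadratic forms $f_1,\dots,f_r$. The form $f=\sum u_if_i$ over $k(u)=k(u_1,\dots,u_r)$ is anisotropic. Indeed, the locus $f=0$ in $(\mathbb{P}^m\setminus Z)\times\mathbb{A}^r$ is a vector bundle over $\mathbb{P}^m\setminus Z$, so its Chow ring is generated by the hyperplane class $h$. By localization, $\CH_0$ of the quadric $f=0$ over $k(u)$ is generated by $h^{m-1}$ and the closed points of $Z_{k(u)}$. All of these have even degree.

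By \cite[Theorem 1.1]{HI}, an anisotropic form becomes similar to a subform of an anisotropic Pfister form after adjoining finitely many variables. Apply this to $f$. The Pfister form can be made arbitrarily large, and kept anisotropic, by multiplying it by forms $\langle 1,-y\rangle$ with $y$ a new variable. Now $Z$ is defined over some $k_1=k_0(t_1,\dots,t_l)$, and the field obtained from $k$ by adjoining all these variables is isomorphic to $k$ over $k_1$. Hence $Z$ itself maps to the quadric of an arbitrarily large anisotropic Pfister form $\varphi$ over $k$.

The form $\varphi$ is isotropic over $k(Z_j)$, hence over $k(Y_j)$ by Springer's theorem, hence over all residue fields of $Y$ by Lang-Nishimura. An isotropic Pfister form is hyperbolic, so its subforms of more than half its dimension are isotropic. The norm quadric of $\varphi$ is therefore as required.
\end{proof}

\begin{prop}\label{van}
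Let $X$ be a smooth $k$-variety. Then $\mbp^{p,q}_{iso}(X)=0$ unless $q\leq p\leq 2q$. If $X$ is isotropic, then $\mbp^{0,0}_{iso}(X)=\F$.
\end{prop}
\begin{proof}
Let $K$ be the perfect closure of $k$, and let $E$ be the pullback of $\mbp^{iso}_k$ to $K$. The functor $\SH(k)\to\SH(K)$ is an equivalence after inverting the exponential characteristic \cite{EK}, and $\mbp$ is 2-local. So $\mbp^{p,q}_{iso}(X)=E^{p,q}(X_K)$.

The spectrum $\un^{iso}_k$ is the filtered colimit of the $\tX_Y$, where $Y$ runs over the finite unions of components of $\mathbf{Y}$. By Lemma \ref{cofinal} and (\ref{cech}), for every $n_0$ the terms equivalent to $\tX_Q$, with $Q$ an anisotropic norm quadric of dimension at least $2^{n_0}-1$, are cofinal. Homotopy modules commute with filtered colimits. Theorem \ref{gap}, applied to the quadrics $Q_K$, thus shows that $E$ lies in the heart of the homotopy $t$-structure. By (\ref{R}), the homotopy module $\mathcal{R}=\upi_0(E)$ satisfies $\mathcal{R}_q=0$ for $q<0$.

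It follows that $E^{p,q}(X_K)=H^{p-q}_{Nis}(X_K,\mathcal{R}_q)$. As for any homotopy module, these groups are computed by the Gersten complex \cite[Chapter 5]{M1}, whose term in degree $i$ is isomorphic to
$$\bigoplus_{x\in X_K^{(i)}}\mathcal{R}_{q-i}(\kappa(x)).$$
This term vanishes unless $0\leq i\leq q$, which proves the first claim. It also gives $E^{0,0}(X_K)=\mathcal{R}_0(K(X))$.

Suppose that $X$ has a closed point $x$ of odd degree. An anisotropic quadric over $k$ has no point over $\kappa(x)$. So it stays anisotropic over $k(X)$ by Lang-Nishimura, and over $K(X)$ by Springer's theorem. By (\ref{R}), the group $\mathcal{R}_0(K(X))$ is then a filtered colimit of copies of $\F$, each generated by the unit. Hence it is $\F$.
\end{proof}

\begin{rem}\label{ring}
So far no ring structure on $\mbp^{iso}_k$ has been used. The proof above in fact supplies one. The spectrum $E$ is a quotient of the unit object $\upi_0(\un)$ of the heart, so it is a commutative algebra there in a unique way, and the inclusion of the heart in $\SH(K)$ is lax symmetric monoidal. The resulting $E_\infty$-structure descends to $k$ by \cite{EK}.
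\end{rem}

\section{The motivic $t$-structure}

It remains to combine Sections 3 and 5.

\begin{thm}\label{main}
Let $X$ be a smooth isotropic $k$-variety. Then $\mbp^{iso}_X\Mod^{\omega}_{cell}$ carries a non-degenerate $t$-structure. Its heart is neutral Tannakian over $\F$, and
$$\bigoplus_n\gr^W_n:\mbp^{iso}_X\Mod^{\omega,\heartsuit}_{cell}\longrightarrow\F\vs$$
is a fiber functor.
\end{thm}
\begin{proof}
The modules $\un(q)=\Sigma^{0,q}\mbp^{iso}_X$ are the tensor powers of an invertible object. They are compact generators of the cellular category, so they generate its compact objects as a thick subcategory. By adjunction,
$$[\un,\Sigma^p\un(q)]\cong\mbp^{p,q}_{iso}(X).$$
By Proposition \ref{van}, this group is $\F$ for $p=q=0$ and vanishes unless $q\leq p\leq 2q$. These inequalities force $p=q=0$ or $p,q>0$. Hence Theorem \ref{tann} applies.
\end{proof}

\end{document}
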